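\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A converse to the multilinear multiplier theorem]{On a converse to the multilinear multiplier theorem on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B30, 42B35}
\keywords{H\"ormander multiplier theorem, Multilinear operator, Hardy space, Sj\"ostrand class}

\begin{abstract}
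We characterize the symbols $\sigma$, H\"older continuous at the coordinate subspaces, for which
\[
\|T_\sigma(f_1,\dots,f_n)\|_{L^p}\lesssim \|f_1\|_{H^{p_1}}\cdots\|f_n\|_{H^{p_n}}
\]
holds for all $0<p_1,\dots,p_n<\infty$ with $1/p=1/p_1+\dots+1/p_n$. Without any continuity assumption, we show that all rotations of $\sigma$ have this property if and only if $\sigma$ is a linear multiplier of every Hardy space on $\rr^{nd}$. For bilinear symbols that are regular near the coordinate subspaces, a single estimate with $p_1,p_2<2/3$ implies the estimates for all larger exponents, and the number $2/3$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $N:=nd$, and write $\xi=(\xi_1,\dots,\xi_n)$ for a point of $\rr^N=(\rd)^n$. A bounded Borel function $\sigma$ on $\rr^N$ determines the $n$-linear operator
\[
T_\sigma(f_1,\dots,f_n)(x):=\int_{\rr^N}\sigma(\xi)\wh{f_1}(\xi_1)\cdots\wh{f_n}(\xi_n)e^{2\pi i\langle x,\xi_1+\dots+\xi_n\rangle}d\xi .
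\]
Given $0<p_1,\dots,p_n<\infty$, we always put $1/p:=1/p_1+\dots+1/p_n$. We write $\sigma\in\MM(p_1,\dots,p_n)$ if
\[
\|T_\sigma(f_1,\dots,f_n)\|_{L^p}\le C\prod_{j=1}^n\|f_j\|_{H^{p_j}}
\]
for Schwartz functions whose Fourier transforms vanish near the origin, and the least $C$ is the norm of $\sigma$. Let $\MM$ be the intersection of all these classes.

The theorem of Coifman and Meyer \cite{CM}, in its later extension to Hardy spaces, says that $\MM$ contains every symbol satisfying
\begin{equation}\label{mikhlin}
|\partial^\alpha\sigma(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
Tomita \cite{Tom} began the search for the weakest hypothesis that can replace \eqref{mikhlin}. For product-type Sobolev spaces the answer is as follows. Sufficiency is due to Miyachi and Tomita \cite{MT}, Grafakos and Nguyen \cite{GN}, and Grafakos, Miyachi, Nguyen, and Tomita \cite{GMNT}. Park \cite{Park} completed the proof of necessity by excluding the endpoints.

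\begin{theoremA}
Let $\Psi$ generate a smooth dyadic partition of unity on $\rr^N\setminus\{0\}$. The quantity $\sup_k\|\sigma(2^k\cdot)\Psi\|_{L^2_{(s_1,\dots,s_n)}}$ controls the norm of $\sigma$ in $\MM(p_1,\dots,p_n)$ for all $\sigma$ if and only if
\[
\min_j s_j>\frac d2\qquad\text{and}\qquad\sum_{j\in J}\Big(\frac{s_j}{d}-\frac1{p_j}\Big)>-\frac12\quad\text{for all }J\subset\{1,\dots,n\}.
\]
\end{theoremA}

Sharp theorems for other Sobolev-type spaces were subsequently obtained in \cite{GP1,GP2,LHH}. In all of them, ``necessary'' means that some symbol fails once the condition is relaxed. They give no information about a particular symbol that is known to be bounded. The closest result of the latter kind that we know is due to Grafakos and Kalton \cite{GK}. They studied the bilinear symbols with
\begin{equation}\label{marc}
|\partial_{\xi_1}^\alpha\partial_{\xi_2}^\beta\sigma(\xi)|\lesssim_{\alpha,\beta}|\xi_1|^{-|\alpha|}|\xi_2|^{-|\beta|},
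\end{equation}
described their boundedness by maximal inequalities for martingale transforms, and showed that some of them are unbounded. This obstruction is located at
\[
Z:=\{\xi\in\rr^N:\xi_j=0\text{ for some }j\}.
\]

Our purpose is to find a condition on the individual symbol that is necessary and sufficient for $\sigma\in\MM$, with no smoothness assumed away from $Z$.

In any dimension $D$, let $Q_m:=m+[0,1)^D$ and
\[
\|f\|_{(q,s)}:=\Big(\sum_{m\in\zz^D}\|f\|_{L^q(Q_m)}^s\Big)^{1/s}.
\]
Fix a real $g_0\in C_c^\infty(\rd)$ with $\int g_0^2=1$, and set $g:=g_0\otimes\dots\otimes g_0$. For $b\in L^\infty(\rr^N)$ define
\[
V_b(\xi,y):=\int b(\eta)g(\eta-\xi)e^{2\pi i\langle y,\eta\rangle}d\eta,\qquad b^*(y):=\sup_\xi|V_b(\xi,y)|,
\]
and $\|b\|_{M^{\infty,s}}:=\|b^*\|_{(\infty,s)}$. This is a modulation space, and $s=1$ gives the class of Sj\"ostrand \cite{Sj}. Let $\varphi\in C_c^\infty(\rd)$ and $\Phi\in C_c^\infty(\rr^N)$ equal $1$ on the unit ball and vanish outside the ball of radius $2$. We put
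\begin{align*}
\mathcal P_s[\sigma]&:=\sup_{l_1,\dots,l_n\in\zz}\Big\|\sigma(2^{l_1}\xi_1,\dots,2^{l_n}\xi_n)\prod_{j=1}^n\big(1-\varphi(\xi_j)\big)\Big\|_{M^{\infty,s}},\\
\mathcal S_s[\sigma]&:=\sup_{l\in\zz}\big\|\sigma(2^l\xi)\big(1-\Phi(\xi)\big)\big\|_{M^{\infty,s}}.
\end{align*}
Let $\pi_j\sigma$ be the function obtained from $\sigma$ by setting $\xi_j=0$. We call $\sigma$ \emph{H\"older continuous at $Z$} if, for some $\epsilon>0$,
\begin{equation}\label{holder}
|\sigma(\xi)-\pi_j\sigma(\xi)|\lesssim(|\xi_j|/|\xi|)^\epsilon\qquad\text{for all }\xi\ne0,\ 1\le j\le n.
\end{equation}
This places no restriction on $\sigma$ outside a conic neighborhood of $Z$. By the Sobolev embedding, it holds for all symbols to which Theorem A applies.

We can now state the main theorem.

\begin{theorem}\label{main}
Suppose that $\sigma$ is H\"older continuous at $Z$. Then the following are equivalent.
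\begin{enumerate}[\rm(a)]
\item $\sigma\in\MM$.
\item $\sigma\in\MM(p_1,\dots,p_n)$ for a sequence of exponents with $\max_jp_j\to0$.
\item $\mathcal P_s[\sigma]<\infty$ for every $s>0$.
\end{enumerate}
The implications {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} hold for every bounded $\sigma$.
\end{theorem}

Since \eqref{marc} implies (c), the examples in \cite{GK} show that the hypothesis at $Z$ cannot simply be deleted. It is not needed if we ask for a class that is invariant under rotations, as \eqref{mikhlin} is. The multilinear problem is then equivalent to a linear one.

\begin{theorem}\label{linear}
For every bounded $\sigma$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\sigma\circ A\in\MM$ for every orthogonal transformation $A$ of $\rr^N$.
\item $\sigma$ is a linear Fourier multiplier of $H^r(\rr^N)$ for every $0<r<\infty$.
\item $\mathcal S_s[\sigma]<\infty$ for every $s>0$.
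\end{enumerate}
Moreover, a linear multiplier of one space $H^r(\rr^N)$ belongs to $\MM(p_1,\dots,p_n)$ whenever $1/p<1/r-5/2$.
\end{theorem}

The conditions (c) limit the number of cubes on which the kernel can be large, but not their distance from the origin. Thus the property that governs boundedness is sparsity of the kernel, and smoothness of the symbol is one way to obtain it. For instance, they hold for $\sum_{k\ge1}2^{-k}e^{2\pi i\langle y_k,\xi\rangle}\sigma_k(\xi)$, where the $y_k\in\rr^N$ are arbitrary and the $\sigma_k$ satisfy \eqref{mikhlin} uniformly.

A linear multiplier of $H^p$, $p\le1$, is a multiplier of $H^q$ for all $p<q<\infty$. The proof uses Plancherel's theorem and duality, and does not apply when $n\ge2$. The bilinear counterpart has a different threshold.

\begin{theorem}\label{extra}
Let $n=2$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\sigma\in\MM(p_1,p_2)$ with $p_1,p_2<2/3$. Let $\chi\in C^\infty(\rr^{2d}\setminus\{0\})$ be homogeneous of degree $0$ and vanish in a conic neighborhood of $Z$. Then
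\[
\chi\sigma\in\MM(q_1,q_2)\qquad\text{for all }\ p_1<q_1<\infty,\ \ p_2<q_2<\infty .
\]
If \eqref{mikhlin} holds in a conic neighborhood of $Z$, the same is true of $\sigma$ itself.
\item For every $2/3<\rho\le1$ there is $\sigma\in\MM(\rho,\rho)$, vanishing in a conic neighborhood of $Z$, such that $\sigma\notin\MM(q,q)$ for all large $q$.
\end{enumerate}
\end{theorem}

We do not characterize $\MM(p_1,\dots,p_n)$ for one fixed tuple of exponents. In Theorem \ref{extra} we leave open the endpoint $2/3$ and the case of arbitrary behavior at $Z$.

The necessary conditions are proved by testing on random translates, a method that originates in Stein's maximal principle \cite{St}; see \cite{GG} for a bilinear version. Here the translates are placed on sparse random sets whose densities match the branching of a level set of the kernel. That exponents below $1$ force a kernel to be sparse is familiar from Oberlin's work on linear operators \cite{Ob}, and modulation spaces were used in sufficient conditions for linear multipliers by Tomita \cite{Tom2}. For sufficiency we combine the Fourier series method of \cite{CM} with shifted maximal and square functions, as in \cite{Mu}. Our bounds for these depend on the number of shifts and not on their size.

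\section{Proof of Theorem \ref{main}}

We write $\tau_hf:=f(\cdot-h)$, $\psi:=\varphi-\varphi(2\cdot)$, $P_k:=\varphi(2^{-k}D)$, and $\Delta_k:=\psi(2^{-k}D)$. In $w_L(x):=(1+|x|)^{-L}$, the number $L$ can be taken as large as we please.

We use the atomic and Littlewood--Paley descriptions of $H^p$, the identity $(H^{q_0},H^{q_1})_{\vartheta,q}=H^q$ for $1/q=(1-\vartheta)/q_0+\vartheta/q_1$ with $H^\infty:=L^\infty$ \cite{FRS}, and two standard inequalities \cite{Tr}. Let $0<p<\infty$. If $u$ is bounded and has spectrum in a ball of fixed radius, then
\begin{equation}\label{PP}
|u|^p\lesssim|u|^p\ast w_L .
\end{equation}
If $F_k$ has spectrum in $\{|\xi|\approx2^k\}$, then
\begin{equation}\label{annuli}
\Big\|\sum_kF_k\Big\|_{L^p}\lesssim\Big\|\sum_kF_k\Big\|_{H^p}\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}

We also have
\begin{equation}\label{amalgam}
\|(I-P_0)f\|_{H^p}\lesssim\|f\|_{(2,p)},\qquad0<p\le2.
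\end{equation}
Indeed, if $f$ is supported in $Q_m$, the square function of $(I-P_0)f$ has $L^2(Q_{m'})$ norm $\lesssim w_L(m-m')\|f\|_{L^2}$. This follows from Plancherel's theorem for nearby cubes and from the decay of the kernels for the others. So this square function is bounded for $\|\cdot\|_{(2,p)}$, which dominates the $L^p$ norm.

Finally, if the $\varepsilon_{j,\alpha}$ are independent random signs, then
\begin{equation}\label{signs}
\ee\Big|\sum_{\alpha_1,\dots,\alpha_n}c_{\alpha_1,\dots,\alpha_n}\varepsilon_{1,\alpha_1}\cdots\varepsilon_{n,\alpha_n}\Big|^p\gtrsim\max|c_{\alpha_1,\dots,\alpha_n}|^p,
\end{equation}
by $n$ applications of $|c|^p\lesssim|a+c|^p+|a-c|^p$.

\begin{lemma}\label{sj}
The space $M^{\infty,s}$ is preserved by invertible linear changes of variables and by multiplication by smooth functions that are bounded together with all their derivatives. For $\Psi\in C_c^\infty(\rr^N)$,
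\[
\Big\|\sup_{k\ge0}\big|(b(2^k\cdot)\Psi)^\vee(2^k\cdot)\big|\Big\|_{(\infty,s)}\lesssim\|b\|_{M^{\infty,s}}.
\]
\end{lemma}

\begin{proof}
Let $h$ range over a bounded set of Schwartz functions. The inverse Fourier transform of $h(\cdot-\xi)g(\cdot-\zeta)$ is $O(w_L(\xi-\zeta)w_L(y))$. Inserting $1=\int g(\eta-\zeta)^2d\zeta$, we obtain
\begin{equation}\label{window}
\Big|\int b(\eta)h(\eta-\xi)e^{2\pi i\langle y,\eta\rangle}d\eta\Big|\lesssim b^*\ast w_L(y).
\end{equation}
Convolution with $w_L$ is bounded for $\|\cdot\|_{(\infty,s)}$, and the first assertion follows. Next,
\[
(b(2^k\cdot)\Psi)^\vee(2^ky)=2^{-kN}\int_{|\xi|\lesssim2^k}\int b(\eta)\Psi(2^{-k}\eta)g(\eta-\xi)^2e^{2\pi i\langle y,\eta\rangle}d\eta\, d\xi,
\]
and \eqref{window} applies to the inner integral uniformly in $\xi$ and $k\ge0$.
\end{proof}

A nonempty finite set $S\subset(\zd)^n$ will be called \emph{regular of type $(R_1,\dots,R_n)$} if, for each $1\le j\le n$, every initial segment $(m_1,\dots,m_{j-1})$ of an element of $S$ has exactly $R_j$ continuations $m_j$. In that case $|S|=R_1\cdots R_n$. A \emph{random set of density $\delta$} contains each point of $\zd$ independently with probability $\delta$.

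\begin{lemma}\label{regular}
\begin{enumerate}[\rm(1)]
\item Let $S$ be regular of type $(R_1,\dots,R_n)$, and let $E_j$ be independent random sets of density $1/R_j$. Then $E_1\times\dots\times E_n$ meets $S$ with probability at least $(1-1/e)^n$.
\item If $\beta\ge0$ on $(\zd)^n$ and $\min_S\beta\lesssim|S|^{-\theta}$ for all regular $S$, then $\|\beta\|_{\ell^s}\lesssim1$ for $0<1/s<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $m_1\in E_1$, $m_2\in E_2,\dots$ in turn. The $j$th choice is possible with probability $1-(1-1/R_j)^{R_j}\ge1-1/e$.

For (2), start with any set of $K$ points. For $j=n,n-1,\dots,1$, classify the initial segments of length $j-1$ by the dyadic size of their number of continuations. Keep the class that accounts for the most points, and discard at most half of the continuations so that their numbers become equal. This produces a regular subset of size $\gtrsim K/\log^n(2K)$. Hence the decreasing rearrangement of $\beta$ at $K$ is $\lesssim(K/\log^n(2K))^{-\theta}$.
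\end{proof}

The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from the next proposition.

\begin{proposition}\label{nec}
Let $\sigma$ have norm at most $1$ in $\MM(p_1,\dots,p_n)$, and put $\mu:=\min_j1/p_j$.
\begin{enumerate}[\rm(1)]
\item If $0<1/s<\mu-n/2$, then $\mathcal P_s[\sigma]\lesssim1$.
\item If $\mu>1$ and $\Psi\in C_c^\infty(\rr^N\setminus Z)$, then $\sup_k\|(\sigma(2^k\cdot)\Psi)^\vee\|_{L^1}\lesssim1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts $p_j<2$ for all $j$. Fix $l_1,\dots,l_n$, let $b$ be the function in the definition of $\mathcal P_s[\sigma]$, and set
\[
\beta(m):=\sup_\xi\|V_b(\xi,\cdot)\|_{L^p(Q_m)},\qquad m\in(\zd)^n.
\]
By \eqref{PP}, $b^*(y)^p\lesssim\sum_m\beta(m)^pw_L(y-m)$. So for (1) it is enough to show that $\|\beta\|_{\ell^s}\lesssim1$.

For $\zeta,z\in\rd$ define $u_{\zeta,z}$ by $\wh{u_{\zeta,z}}(\eta):=g_0(\eta-\zeta)e^{-2\pi i\langle z,\eta\rangle}$, so that $|u_{\zeta,z}(x)|\lesssim w_L(x-z)$. Put $D_ju(x):=((I-P_0)u)(2^{l_j}x)$. A change of variables gives
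\begin{equation}\label{test}
T_\sigma(D_1u_{\xi_1,z_1},\dots,D_nu_{\xi_n,z_n})(x)=V_b\big(\xi,(2^{l_1}x-z_1,\dots,2^{l_n}x-z_n)\big).
\end{equation}

Let $S$ be regular of type $(R_1,\dots,R_n)$, with $\beta>\lambda$ on $S$. For $m\in S$ choose $\xi(m)$ with $\|V_b(\xi(m),\cdot)\|_{L^p(Q_m)}>\lambda$. Let $E_j$ be random sets of density $1/R_j$, let $h_j$ be uniformly distributed in $[0,1)^d$, and let $\varepsilon_{j,z,m}$ be random signs, all independent. For large $B$ we define
\[
F_j:=\sum_{z\in E_j,\ |z|\le2^{l_j+1}B}\ \sum_{m\in S}\varepsilon_{j,z,m}\,u_{\xi_j(m),z+h_j}.
\]
Averaging in the signs, and using $p_j/2\le1$, we get
\[
\ee_\varepsilon\|F_j\|_{L^2(Q_y)}^{p_j}\lesssim|S|^{p_j/2}\sum_{z\in E_j,\ |z|\le2^{l_j+1}B}w_L(y-z).
\]
It follows from \eqref{amalgam} and scaling that
\begin{equation}\label{input}
\ee\|D_jF_j\|_{H^{p_j}}^{p_j}\lesssim B^d|S|^{p_j/2}R_j^{-1}.
\end{equation}

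On the other hand, fix $|x|\le B$ and write $2^{l_j}x-h_j=v_j+t_j$ with $v_j\in\zd$ and $t_j\in[0,1)^d$. Then $t=(t_1,\dots,t_n)$ is uniformly distributed in $[0,1)^N$. Given the $h_j$, Lemma \ref{regular} shows that with probability $\gtrsim1$ there is $m\in S$ with $v_j-m_j\in E_j$ for all $j$. Take the first such $m$ in a fixed ordering of $S$. Its distribution does not depend on the $h_j$, because the law of $E_j$ is translation invariant. If $B$ is large, then $|v_j-m_j|\le2^{l_j+1}B$. By \eqref{test}, the coefficient of $\prod_j\varepsilon_{j,v_j-m_j,m}$ in $T_\sigma(D_1F_1,\dots,D_nF_n)(x)$ is therefore $V_b(\xi(m),m+t)$. Now \eqref{signs} yields
\[
\ee|T_\sigma(D_1F_1,\dots,D_nF_n)(x)|^p\gtrsim\lambda^p .
\]
We integrate over $|x|\le B$ and use the boundedness of $T_\sigma$, H\"older's inequality, and \eqref{input}. This gives
\[
\lambda^pB^d\lesssim\prod_{j=1}^n\big(B^d|S|^{p_j/2}R_j^{-1}\big)^{p/p_j}\le B^d|S|^{p(n/2-\mu)} .
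\]
Thus $\min_S\beta\lesssim|S|^{n/2-\mu}$, and (1) follows from Lemma \ref{regular}.

For (2), fix $\xi$ and repeat the argument without the supremum in the definition of $\beta$. The function $u_{\xi_j,z+h_j}$ no longer depends on $m$, so we omit the sum over $m$ in $F_j$ and use one sign for each $j$ and $z$. The factor $|S|^{p_j/2}$ then disappears from \eqref{input}. Hence $\|\beta\|_{\ell^1}\lesssim1$, and \eqref{PP} gives $\sup_\xi\|V_b(\xi,\cdot)\|_{L^1}\lesssim1$. After a dyadic dilation of $\Psi$, we may assume that $\sigma(2^k\cdot)\Psi=b\Psi$ with $l_1=\dots=l_n=k$. The claim follows from
\[
(b\Psi)^\vee=\int_{|\xi|\lesssim1}V_b(\xi,\cdot)\ast(\Psi g(\cdot-\xi))^\vee d\xi. \qedhere
\]
\end{proof}

The remaining implication rests on two lemmas.

\begin{lemma}\label{shift}
Let $1\le V\le W$, and let $Y_k$, $k\in\zz$, be lists of at most $V$ points of $\rd$. Suppose that for every $l\in\zz$ the set $\bigcup_{k\ge l}Y_k$ is covered by $W$ cubes of side $2^{-l}$. For $\omega\in C_c^\infty(\rd)$ put $f_k:=\omega(2^{-k}D)f$ and
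\[
M_Yf:=\sup_k\max_{y\in Y_k}|\tau_yf_k|,\qquad G_Yf:=\Big(\sum_k\sum_{y\in Y_k}|\tau_yf_k|^2\Big)^{1/2}.
\]
Then $\|M_Yf\|_{L^p}\lesssim W^{1/p}\|f\|_{H^p}$ for $0<p<\infty$. If $\omega$ vanishes near the origin, then also $\|G_Yf\|_{L^p}\lesssim W^{1/p+1}\|f\|_{H^p}$.
\end{lemma}

\begin{proof}
Let $p\le1$ and let $a$ be an atom with many vanishing moments. By dilation and translation we may assume that $|a|\le\mathbf 1_{Q_0}$. For $k<0$ the moments give
\begin{equation}\label{moments}
|a_k(x)|\lesssim2^{kL}w_L(2^kx).
\end{equation}
So the terms with $k<0$ contribute $O(V)$ to the $p$th powers of both norms.

Let $z_1,z_2,\dots$ be the centers of the cubes that cover $\bigcup_{k\ge0}Y_k$. For $k\ge0$ and $y\in Y_k$ we have $|\tau_ya_k(x)|\lesssim\max_iw_L(x-z_i)$, and so $\|M_Ya\|_{L^p}^p\lesssim W$. For $G_Y$, let $\Omega$ be the union of large fixed dilates of these cubes. By H\"older's inequality and Plancherel's theorem, the terms with $k\ge0$ contribute $O(W^{1-p/2}V^{p/2})$ to $\int_\Omega(G_Ya)^p$. Outside $\Omega$ we have $|\tau_ya_k(x)|\lesssim2^{-k}w_L(x-y)$, and the contribution is $O(V)$. Since $V\le W$,
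\begin{equation}\label{G}
\|G_Yf\|_{L^p}\lesssim V^{1/2}W^{1/p-1/2}\|f\|_{H^p}.
\end{equation}
Interpolation with the trivial $L^\infty$ bound finishes the proof for $M_Y$. Interpolation with the $L^2$ bound extends \eqref{G} to $p\le2$.

Now let $p>2$, and suppose first that $V=1$, with $y_k$ the point of $Y_k$. By \eqref{annuli} and \eqref{G}, the multipliers $\sum_k\pm\omega(2^{-k}\xi)e^{-2\pi i\langle y_k,\xi\rangle}$ have norm $\lesssim W^{1/2}$ on $L^{p'}$, and hence on $L^p$. Khintchine's inequality gives the same bound for $G_Y$. In general, we split the lists into $V$ such sequences and use the triangle inequality in $L^{p/2}$, obtaining the bound $V^{1/2}W^{1/2}\le W$.
\end{proof}

\begin{lemma}\label{model}
Let $\omega_1,\dots,\omega_n\in C_c^\infty(\rd)$ and $\iota_1,\dots,\iota_n\in\zz$. Assume one of the following.
\begin{enumerate}[\rm(A)]
\item Two of the $\omega_j$ vanish near the origin.
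\item One of the $\omega_j$ vanishes near the origin, all $\iota_j$ are $0$, and $\xi_1+\dots+\xi_n\ne0$ on the support of $\omega_1\otimes\dots\otimes\omega_n$.
\end{enumerate}
Let $1/s>1/p+2$ and $0<\delta\le1$. Let $c_k(\nu)$, $k\in\zz$, $\nu\in\frac18\zz^N$, satisfy $|c_k(\nu)|\le\delta$ and
\begin{equation}\label{sparse}
\sup_{l\in\zz}\sum_{m\in\zz^N}\sup\big\{|c_k(\nu)|^s:k\ge l,\ \nu\in2^{k-l}Q_m\big\}\le1,
\end{equation}
where $2^{k-l}Q_m:=\{2^{k-l}y:y\in Q_m\}$. Then the symbol
\[
\sum_k\sum_\nu c_k(\nu)\prod_{j=1}^n\omega_j(2^{\iota_j-k}\xi_j)e^{-2\pi i\langle\nu_j,2^{\iota_j-k}\xi_j\rangle}
\]
has norm $\lesssim\delta^{1-s(1/p+2)}$ in $\MM(p_1,\dots,p_n)$, uniformly in the $\iota_j$. In case {\rm(B)}, the target space $L^p$ can be replaced by $H^p$.
\end{lemma}

\begin{proof}
For an integer $t\ge0$ let $X_k:=\{\nu:2^{-t-1}<|c_k(\nu)|\le2^{-t}\}$, and let $T^t$ be the part of the operator with $\nu\in X_k$. For each $l$, the points $2^{l-k}\nu$ with $k\ge l$ and $\nu\in X_k$ lie in at most $2^{(t+1)s}$ cubes $Q_m$, by \eqref{sparse}. In particular, $|X_k|\le W:=8^N2^{(t+1)s}$. Therefore, for each $j$, the lists
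\[
Y^j_{k-\iota_j}:=(2^{\iota_j-k}\nu_j)_{\nu\in X_k}
\]
satisfy the hypothesis of Lemma \ref{shift} with $V=W$. Denote by $M_j$ and $G_j$ the operators associated with $Y^j$ and $\omega_j$.

In case (A), say with $\omega_1,\omega_2$ vanishing near the origin, the Cauchy--Schwarz inequality gives
\[
|T^t(f_1,\dots,f_n)|\le2^{-t}\,G_1f_1\,G_2f_2\prod_{j\ge3}M_jf_j .
\]
In case (B), say with $\omega_1$ vanishing near the origin, the $k$th term of $T^t(f_1,\dots,f_n)$ has spectrum in $\{|\xi|\approx2^k\}$. By \eqref{annuli} and the Cauchy--Schwarz inequality in $\nu$,
\[
\|T^t(f_1,\dots,f_n)\|_{H^p}\lesssim2^{-t}W^{1/2}\Big\|G_1f_1\prod_{j\ge2}M_jf_j\Big\|_{L^p}.
\]
In both cases $T^t$ has norm $\lesssim2^{-t}W^{1/p+2}\approx2^{-t(1-s(1/p+2))}$. It remains to sum the $\min(p,1)$th powers of these bounds over the $t$ with $2^{-t-1}<\delta$.
\end{proof}

We now prove (c)$\Rightarrow$(a). Fix $p_1,\dots,p_n$ and choose $s$ with $1/s>1/p+2$. For $\xi\ne0$,
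\[
1=\sum_k\Big(\prod_j\varphi(2^{-k}\xi_j)-\prod_j\varphi(2^{1-k}\xi_j)\Big).
\]
We expand the difference as a telescoping sum of $n$ products. Up to a permutation of the variables, it is then enough to treat
\begin{equation}\label{theta}
\sigma\sum_k\Theta(2^{-k}\cdot),\qquad\Theta(\xi):=\psi(\xi_1)\prod_{j\ge2}\varphi_j(\xi_j),\quad\varphi_j\in\{\varphi,\varphi(2\cdot)\}.
\end{equation}
Write $\varphi_j=\varphi(2^c\cdot)+(\varphi_j-\varphi(2^c\cdot))$, where $2^c\ge8n$. This shows that
\begin{equation}\label{AB}
\text{$\Theta$ is a finite sum of products $\omega_1\otimes\dots\otimes\omega_n$ of type (A) or (B).}
\end{equation}

Decompose $\sigma=\sum_J\sigma_J$, where $J$ runs over the subsets of $\{1,\dots,n\}$ containing $1$ and
\[
\sigma_J:=\prod_{j\in J\setminus\{1\}}(I-\pi_j)\prod_{j\notin J}\pi_j\,\sigma .
\]
The function $\sigma_J$ depends only on the variables in $J$. Since the $\pi_j$ commute, \eqref{holder} gives
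\begin{equation}\label{small}
|\sigma_J(\xi)|\lesssim(|\xi_j|/|\xi_1|)^\epsilon,\qquad j\in J\setminus\{1\}.
\end{equation}

Choose a smooth $\wt\psi\ge0$, supported in $\{1/4<|\zeta|<4\}$ and equal to $1$ on the support of $\psi$. For a symbol $b$ and $\mathbf k\in\zz^n$, let $K^b_{\mathbf k}$ be the inverse Fourier transform of $b(2^{k_1}\xi_1,\dots,2^{k_n}\xi_n)\prod_j\wt\psi(\xi_j)$. Put $\mathbf e:=(1,\dots,1)$. Lemma \ref{sj}, applied to $\sigma(2^{l_1}\xi_1,\dots,2^{l_n}\xi_n)\prod_j(1-\varphi(8\xi_j))$, shows that
\begin{equation}\label{kernel}
\sup_{\mathbf l\in\zz^n}\Big\|\sup_{k\ge0}\big|K^b_{\mathbf l+k\mathbf e}(2^k\cdot)\big|\Big\|_{(\infty,s)}\lesssim\mathcal P_s[\sigma]
\end{equation}
for $b=\sigma$. Let $J'\subset\{2,\dots,n\}$, and let $l_j\to-\infty$ for $j\in J'$. By \eqref{holder}, the kernels converge pointwise to those of $\prod_{j\in J'}\pi_j\sigma$. By Fatou's lemma, \eqref{kernel} holds for this symbol too. Hence it holds for $b=\sigma_J$.

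Let $\iota\in\zz^n$ have nonnegative entries that vanish outside $J\setminus\{1\}$. Expanding in a Fourier series of period $8$ in the variables of $J$, we have
\[
\sigma_J(2^{k-\iota_1}\xi_1,\dots,2^{k-\iota_n}\xi_n)=\sum_\nu c_k(\nu)e^{-2\pi i\langle\nu,\xi\rangle}\qquad\text{if }\ \tfrac12\le|\xi_j|\le2\text{ for all }j\in J.
\]
Here $c_k(\nu)=0$ unless $\nu_j=0$ for all $j\notin J$, and for those $\nu$,
\[
c_k(\nu)=8^{-|J|d}\Big(\int\wt\psi\Big)^{|J|-n}K^{\sigma_J}_{k\mathbf e-\iota}(\nu).
\]
By \eqref{kernel}, these coefficients satisfy \eqref{sparse} up to a constant independent of $\iota$. By \eqref{small}, $|c_k(\nu)|\lesssim2^{-\epsilon\max_j\iota_j}$.

If $J=\{1\}$, we take $\iota=0$. Then $\sigma_J\sum_k\Theta(2^{-k}\cdot)$ belongs to $\MM(p_1,\dots,p_n)$ by \eqref{AB} and Lemma \ref{model}. If $|J|\ge2$, we insert $\varphi_j=\sum_{\iota_j}\psi(2^{\iota_j}\cdot)$ in $\Theta$ for each $j\in J\setminus\{1\}$, where the sum starts at $0$ or $1$. For each $\iota$ we obtain a symbol of type (A). By Lemma \ref{model}, its norm is $\lesssim2^{-\epsilon'\max_j\iota_j}$ for some $\epsilon'>0$. Summing over $\iota$ completes the proof of Theorem \ref{main}.

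\section{Proof of Theorem \ref{linear}}

We first claim that
\begin{equation}\label{suff}
\mathcal S_s[\sigma]<\infty\ \text{ and }\ 1/s>1/p+2\quad\Longrightarrow\quad\sigma\in\MM(p_1,\dots,p_n).
\end{equation}
Let $\Theta$ be as in \eqref{theta}. Choose $\Psi\in C_c^\infty((-4,4)^N)$ that vanishes for $|\xi|\le1/4$ and equals $1$ on the support of $\Theta$. On that support,
\[
\sigma(2^k\xi)=\sum_\nu c_k(\nu)e^{-2\pi i\langle\nu,\xi\rangle},\qquad c_k(\nu):=8^{-N}(\sigma(2^k\cdot)\Psi)^\vee(\nu).
\]
Lemma \ref{sj}, applied to $\sigma(2^l\cdot)(1-\Phi(8\cdot))$, gives \eqref{sparse} up to a constant. So \eqref{suff} follows from \eqref{AB} and Lemma \ref{model}.

By Lemma \ref{sj}, condition (c) is invariant under orthogonal transformations. Hence \eqref{suff} gives (c)$\Rightarrow$(a).

Next regard $\sigma$ as a linear symbol, that is, replace $(n,d)$ by $(1,N)$. Only type (B) occurs in \eqref{AB}, so the proof of \eqref{suff} gives (c)$\Rightarrow$(b). In this setting $\mathcal P_s$ is $\mathcal S_s$. Proposition \ref{nec} therefore shows that a multiplier of $H^r(\rr^N)$ has $\mathcal S_s[\sigma]<\infty$ for $0<1/s<1/r-1/2$. This proves (b)$\Rightarrow$(c) and, together with \eqref{suff}, the last assertion of the theorem.

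Finally assume (a), and put $\chi_A(\xi):=\prod_j(1-\varphi((A^{-1}\xi)_j))$. By Proposition \ref{nec} and Lemma \ref{sj}, for each $A$ and $s$ the functions $\chi_A\sigma(2^l\cdot)$ are bounded in $M^{\infty,s}$ uniformly in $l$. The open sets $A(\rr^N\setminus Z)$ cover the unit sphere, so finitely many of them do. The product $\Phi_0:=\prod_A(1-\chi_A)$ over this finite family has compact support. Moreover, $1-\Phi_0$ is a sum of the functions $\chi_A$ multiplied by smooth bounded functions with bounded derivatives. For a large integer $c$ we have
\[
1-\Phi(2^{-c}\cdot)=(1-\Phi(2^{-c}\cdot))(1-\Phi_0).
\]
Thus the functions $(1-\Phi(2^{-c}\cdot))\sigma(2^l\cdot)$ are bounded in $M^{\infty,s}$, and a dilation by $2^c$ gives (c).

\section{Proof of Theorem \ref{extra}}

{\bf Part (1) :} The second assertion follows from the first. Indeed, we can choose $\chi$ so that $(1-\chi)\sigma$ satisfies \eqref{mikhlin} everywhere, and then $(1-\chi)\sigma\in\MM$. For the first assertion, assume that $\sigma$ has norm $1$. Put
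\[
\theta:=\min(1/p_1,1/p_2)-1/2>1,
\]
and fix $r$ with $1/\theta<r<1$. Note that $p_1,p_2<r$.

\medskip
\emph{Step 1. Reduction to an integrable kernel.}
Let $\chi_K:=\chi\sum_{|k|\le K}\psi(2^{-k}\xi_1)$. The function $\chi(\xi)\psi(\xi_1)$ belongs to $C_c^\infty(\rr^{2d}\setminus Z)$. A Fourier expansion writes it as $\sum_\nu c_\nu\omega_{\nu_1}(\xi_1)\omega_{\nu_2}(\xi_2)$, where $c_\nu$ decreases rapidly and the $\omega_{\nu_j}$ are modulations of a fixed function in $C_c^\infty(\rd\setminus\{0\})$. With one sequence of random signs, set $f_{j,\nu}:=\sum_{|k|\le K}\varepsilon_k\omega_{\nu_j}(2^{-k}D)f_j$. Then
\[
T_{\chi_K\sigma}(f_1,f_2)=\sum_\nu c_\nu\,\ee\, T_\sigma(f_{1,\nu},f_{2,\nu}),\qquad\|f_{j,\nu}\|_{H^{p_j}}\lesssim(1+|\nu|)^C\|f_j\|_{H^{p_j}}.
\]
All moments of a quadratic polynomial $X$ in random signs are equivalent, so $|\ee X|^p\lesssim\ee|X|^p$. It follows that $\chi_K\sigma$ is bounded in $\MM(p_1,p_2)$ uniformly in $K$. By Fatou's lemma it suffices to estimate $T:=T_{\chi_K\sigma}$ with constants independent of $K$.

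On the support of $\chi$ we have $|\xi_1|\approx|\xi_2|$. By Proposition \ref{nec}(2), the operators $T(\Delta_k\cdot,\cdot)$ have kernels with $L^1$ norm $O(1)$. Only finitely many of them are nonzero. So $T$ has an integrable kernel and a symbol of compact support, and it is defined on $L^\infty$ and on all Hardy spaces. Put
\[
U_l(f_1,f_2):=T((I-P_l)f_1,(I-P_l)f_2),\qquad U:=U_0 .
\]
There is an integer $c$, depending only on $\chi$, such that
\begin{equation}\label{split}
T(f_1,f_2)=U_{-c}((I-P_0)f_1,f_2)+\sum_{k\le0}U_{k-c}(\Delta_kf_1,f_2),
\end{equation}
and the $k$th term equals $T(\Delta_kf_1,f_2)$. Our hypotheses on $T$ are dilation invariant, so every estimate for $U$ has a rescaled version for $U_l$. By \eqref{amalgam},
\begin{equation}\label{Ubound}
\|U(f_1,f_2)\|_{L^p}\lesssim\|f_1\|_{(2,p_1)}\|f_2\|_{(2,p_2)}.
\end{equation}

\medskip
\emph{Step 2. An off-diagonal estimate.}
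We refine the test used in Proposition \ref{nec}. Each point of a random set now carries only the functions that are actually used there.

\begin{lemma}\label{key}
Let $S\subset(\zd)^2$ be regular of type $(R_1,R_2)$. For $m\in S$, let $a_{j,m}$ be supported in $Q_{m_j}$, with $\|a_{j,m}\|_{L^2}\le1$ and $\|U(a_{1,m},a_{2,m})\|_{L^r(Q_0)}\ge\lambda>0$. Then
\[
\lambda\lesssim(R_1R_2)^{-\theta}.
\]
If $a_{1,m}=\tau_{m_1}a$ for a single function $a$, then $\lambda\lesssim R_1^{-1/p_1}R_2^{-\theta}$.
\end{lemma}

\begin{proof}
Choose $\gamma>1/2$ with $2\gamma r<1$. Since $L^{1/(2\gamma),\infty}(Q_0)\subset L^r(Q_0)$, there are sets $\Omega_m\subset Q_0$ of positive measure on which $|U(a_{1,m},a_{2,m})|\gtrsim\lambda|\Omega_m|^{-2\gamma}$.

Let $\Lambda\subset\zd$ be a large cube, and let $E_j$ be independent random sets of density $1/R_j$. Call $z\in\Lambda$ good if there is $m\in S$ with $z+m_j\in E_j$ for $j=1,2$, and let $m(z)$ be the first such $m$. By Lemma \ref{regular}, each $z$ is good with probability $\gtrsim1$. We discard the points of $E_j$ that are not of the form $z+m_j$ with $z\in\Lambda$ and $m\in S$. If $\Lambda$ is large enough, then $\ee|E_j|\le2|\Lambda|/R_j$.

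Take an integer $A\ge\max_m2/|\Omega_m|$, points $h_1,\dots,h_A$ uniformly distributed in $[-1,1]^d$, and random signs, all independent of each other and of the $E_j$. Define
\[
F_j:=\sum_{z\text{ good}}\ \sum_{\alpha=1}^A\alpha^{-\gamma}\varepsilon_{j,z,\alpha}\,\tau_{z+h_\alpha}a_{j,m(z)} .
\]
Let $z$ be good, $m=m(z)$, and $x\in Q_z$. The independent events $x-z-h_\alpha\in\Omega_m$ have probability $2^{-d}|\Omega_m|$. So with probability $\gtrsim1$ one of them occurs with $\alpha\le2/|\Omega_m|$. For this $\alpha$, the coefficient of $\varepsilon_{1,z,\alpha}\varepsilon_{2,z,\alpha}$ in $U(F_1,F_2)(x)$ has modulus
\[
\alpha^{-2\gamma}|U(a_{1,m},a_{2,m})(x-z-h_\alpha)|\gtrsim\lambda .
\]
By \eqref{signs}, we conclude that $\ee\|U(F_1,F_2)\|_{L^p}^p\gtrsim\lambda^p|\Lambda|$.

Let $N_j(y)$ be the number of good $z$ with $z+m_j(z)=y$. It vanishes outside $E_j$, and $\sum_yN_j(y)\le|\Lambda|$. We use the orthogonality of the signs on each unit cube, the convergence of $\sum\alpha^{-2\gamma}$, and H\"older's inequality to get
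\[
\ee_\varepsilon\|F_j\|_{(2,p_j)}^{p_j}\lesssim\sum_yN_j(y)^{p_j/2}\le|E_j|^{1-p_j/2}|\Lambda|^{p_j/2}.
\]
Hence $\ee\|F_j\|_{(2,p_j)}^{p_j}\lesssim|\Lambda|R_j^{p_j/2-1}$. Together with \eqref{Ubound}, this gives $\lambda\lesssim\prod_jR_j^{1/2-1/p_j}$, and the first claim follows.

For the second claim, replace $F_1$ by $\sum_{y\in E_1}\sum_\alpha\alpha^{-\gamma}\varepsilon_{1,y,\alpha}\tau_{y+h_\alpha}a$. The coefficient above is now that of $\varepsilon_{1,z+m_1,\alpha}\varepsilon_{2,z,\alpha}$, so the lower bound is unchanged. The upper bound improves to $\ee\|F_1\|_{(2,p_1)}^{p_1}\lesssim|\Lambda|/R_1$.
\end{proof}

For $m\in(\zd)^2$, let $\kappa(m)$ be the supremum of $\|U(a_1,a_2)\|_{L^r(Q_0)}$ over the $a_j$ supported in $Q_{m_j}$ with $\|a_j\|_{L^2}\le1$. Lemmas \ref{key} and \ref{regular} show that $\sum_m\kappa(m)^r\lesssim1$. Cutting $f_1$ and $f_2$ along unit cubes, we deduce that
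\begin{equation}\label{local}
\|U(f_1,f_2)\|_{L^r(Q_0)}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{L^\infty}.
\end{equation}

\medskip
\emph{Step 3. Two bounded functions.}
Let
\[
M^\#_rF(x):=\sup_{Q\ni x}\inf_{b\in\mathbb C}\Big(\frac1{|Q|}\int_Q|F-b|^r\Big)^{1/r}.
\]
We claim that
\begin{equation}\label{bmo}
\|M_r^\#T(f_1,f_2)\|_{L^\infty}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{L^\infty}.
\end{equation}
We may assume that $|f_j|\le1$ and that $Q$ has side between $1/2$ and $1$. The first term of \eqref{split} has $L^r(Q)$ norm $O(1)$ by \eqref{local}. The $k$th term of the sum is $O(1)$ and has spectrum in $\{|\xi|\lesssim2^k\}$, so its gradient is $O(2^k)$. Thus the sum has oscillation $O(1)$ on $Q$, which proves \eqref{bmo}.

\medskip
\emph{Step 4. One bounded function.}
We claim that for $p_1<q\le r$,
\begin{equation}\label{vertex}
\|T(f_1,f_2)\|_{L^q}\lesssim\|f_1\|_{H^q}\|f_2\|_{L^\infty}.
\end{equation}
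Let $|f_2|\le1$, and let $a$ be supported in $Q_0$ with $\|a\|_{L^2}\le1$. Put
\[
u(m_1,m_2):=\|U(\tau_{m_1}a,\mathbf 1_{Q_{m_2}}\tau_{m_1}f_2)\|_{L^r(Q_0)}\le\kappa(m_1,m_2),
\]
and let $u_R(m_1)$ be the $R$th largest value of $u(m_1,\cdot)$. If $u_R(m_1)\ge\lambda>0$ for $R_1$ values of $m_1$, then $u\ge\lambda$ on a regular set of type $(R_1,R)$. The second part of Lemma \ref{key} gives $\lambda\lesssim R_1^{-1/p_1}R^{-\theta}$. Since $q>p_1$, it follows that $\sum_{m_1}u_R(m_1)^q\lesssim R^{-\theta q}$. By translation invariance and $q\le r<1$,
\begin{align*}
\|U(a,f_2)\|_{L^q}^q&\le\sum_{m_1}\Big(\sum_{m_2}u(m_1,m_2)^r\Big)^{q/r}\le\sum_{R=1,2,4,\dots}R^{q/r}\sum_{m_1}u_R(m_1)^q\\
&\lesssim\sum_{R=1,2,4,\dots}R^{q(1/r-\theta)}\lesssim1.
\end{align*}
Summing over unit cubes, we get $\|U(f_1,f_2)\|_{L^q}\lesssim\|f_1\|_{(2,q)}$.

Now let $a$ be an atom with $|a|\le\mathbf 1_{Q_0}$ and many vanishing moments. Apply the rescaled form of the last estimate to each term of \eqref{split} with $f_1=a$. The first term has $L^q$ norm $O(1)$. By \eqref{moments}, the $k$th term has $L^q$ norm $O(2^{k(L-d/q)})$. So \eqref{vertex} holds for atoms. It extends to $H^q$, because an atomic decomposition converges uniformly after a smooth frequency cutoff.

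\medskip
\emph{Step 5. Interpolation.}
Fix $f_2\in L^\infty$ and $0<r_0<p_1$. By \eqref{vertex} and the Hardy--Littlewood maximal theorem, the quasilinear operator $f_1\mapsto M^\#_{r_0}T(f_1,f_2)$ maps $H^q$ to $L^q$ for $p_1<q\le r$. By \eqref{bmo} it is bounded on $L^\infty$. So it maps $H^q$ to $L^q$ for all $p_1<q<\infty$. The sharp function inequality of Fefferman and Stein \cite{FS}, applied to $|T(f_1,f_2)|^{r_0}$, now gives \eqref{vertex} for all these $q$. Its a priori hypothesis is satisfied, since $T(f_1,f_2)\in L^r\cap L^\infty$ when $f_1\in H^r\cap L^\infty$. By symmetry, $T$ maps $L^\infty\times H^q$ to $L^q$ for all $p_2<q<\infty$.

We finish with Janson's multilinear interpolation theorem \cite{Ja}. Combined with \cite{FRS}, it gives the following. If $T$ maps $H^{q_1}\times H^{q_2}$ to $L^q$, $1/q=1/q_1+1/q_2$, at finitely many points $(1/q_1,1/q_2)$, then it does so at every interior point of their convex hull, with a bound depending only on the exponents and the given bounds. We have estimates at the points
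\[
(1/p_1,1/p_2),\qquad(t,0)\ \text{ for }0<t<1/p_1,\qquad(0,t)\ \text{ for }0<t<1/p_2 .
\]
Every point of $(0,1/p_1)\times(0,1/p_2)$ is interior to the convex hull of finitely many of these. This proves Part (1).

\bigskip
{\bf Part (2) :} Now put $\theta:=1/\rho-1/2<1$. Let $M\ge2$, let $a,b\ge0$ be functions on $\zz\times\{1,\dots,M\}$, and set
\[
h(x):=\sum_{t=1}^Ma(x-t,t)\,b(x+t,t),\qquad x\in\zz .
\]
We claim that
\begin{equation}\label{discrete}
\|h\|_{\ell^{\rho/2}}\lesssim M^\theta(\log M)^{4/\rho}\|a\|_{\ell^\rho(\ell^2)}\|b\|_{\ell^\rho(\ell^2)},
\end{equation}
where the inner norms are taken in $t$.

Divide $\zz$ into intervals of length $M$. By the Cauchy--Schwarz inequality, it is enough to consider $a$ and $b$ of norm $1$ whose first variable lies in an interval of length $3M$. Order the points $y$ of this interval by decreasing $\|a(y,\cdot)\|_{\ell^2}$, and let $a_j$ be the restriction of $a$ to the points of rank in $[2^j,2^{j+1})$. Then $\|a_j\|_{\ell^2(\ell^2)}\le2^{-j\theta}$. Define $b_k$ in the same way, and let $h_{jk}$ be formed from $a_j$ and $b_k$. The Cauchy--Schwarz inequality gives $\|h_{jk}\|_{\ell^1}\le2^{-(j+k)\theta}$. Since $x$ is the midpoint of $x-t$ and $x+t$, the support of $h_{jk}$ has at most $\min(3M,2^{j+k})$ points. By H\"older's inequality,
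\[
\|h_{jk}\|_{\ell^{\rho/2}}\le\min(3M,2^{j+k})^{2\theta}\,2^{-(j+k)\theta}\le(3M)^\theta .
\]
There are $O(\log^2M)$ pairs $(j,k)$, and \eqref{discrete} follows.

Let $\omega\in C_c^\infty(\{1/2<|\zeta|<2\})$ equal $1$ near the unit sphere, and let $v$ be a unit vector in $\rd$. Put $\lambda_t:=2^{10(M+t)}$ and
\[
\sigma_M(\xi):=\sum_{t=1}^M\omega(\xi_1/\lambda_t)\,\omega(\xi_2/\lambda_t)\,e^{-2\pi it\langle v,\xi_1-\xi_2\rangle},
\]
so that
\[
T_{\sigma_M}(f_1,f_2)(x)=\sum_{t=1}^M\big(\omega(D/\lambda_t)f_1\big)(x-tv)\,\big(\omega(D/\lambda_t)f_2\big)(x+tv).
\]
We apply \eqref{discrete} on each set $x_0+\zz v$ and integrate over $0\le\langle x_0,v\rangle<1$. By the Cauchy--Schwarz inequality and the Littlewood--Paley description of $H^\rho$, the norm of $\sigma_M$ in $\MM(\rho,\rho)$ is $\lesssim M^\theta(\log M)^{4/\rho}$.

Choose $\theta<\gamma<1$ and define
\[
\sigma:=\sum_{M=2,4,8,\dots}M^{-\gamma}\sigma_M .
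\]
All the terms in these sums have disjoint supports. So $\sigma$ is bounded, vanishes in a conic neighborhood of $Z$, and belongs to $\MM(\rho,\rho)$.

On the other hand, let $\eta\ne0$ be a Schwartz function whose Fourier transform is supported in a small ball about the origin, and let
\[
f_1(x):=\sum_{t=1}^Me^{2\pi i\lambda_t\langle x,v\rangle}\eta(x+tv),\qquad f_2(x):=\sum_{t=1}^Me^{-2\pi i\lambda_t\langle x,v\rangle}\eta(x-tv).
\]
Then $T_\sigma(f_1,f_2)=M^{1-\gamma}\eta^2$, while $\|f_j\|_{H^q}\approx\|f_j\|_{L^q}\lesssim M^{1/q}$ for $1<q<\infty$. Letting $M\to\infty$, we see that $\sigma\notin\MM(q,q)$ whenever $2/q<1-\gamma$. The proof of Theorem \ref{extra} is complete.

\begin{thebibliography}{99}

\bibitem{CM}
R. R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier \textbf{28} (1978) 177--202.

\bibitem{FRS}
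C. Fefferman, N. M. Rivi\`ere, and Y. Sagher, \emph{Interpolation between $H^p$ spaces: the real method}, Trans. Amer. Math. Soc. \textbf{191} (1974) 75--81.

\bibitem{FS}
C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972) 137--193.

\bibitem{GG}
X. Gao and L. Grafakos, \emph{A.e. convergence versus boundedness}, arXiv:2602.16654.

\bibitem{GK}
L. Grafakos and N. J. Kalton, \emph{The Marcinkiewicz multiplier condition for bilinear operators}, Studia Math. \textbf{146} (2001) 115--156.

\bibitem{GMNT}
L. Grafakos, A. Miyachi, H. V. Nguyen, and N. Tomita, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, II}, J. Math. Soc. Japan \textbf{69} (2017) 529--562.

\bibitem{GN}
L. Grafakos and H. V. Nguyen, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, I}, Colloq. Math. \textbf{144} (2016) 1--30.

\bibitem{GP1}
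L. Grafakos and B. Park, \emph{Characterization of multilinear multipliers in terms of Sobolev space regularity}, arXiv:2003.11739.

\bibitem{GP2}
L. Grafakos and B. Park, \emph{The multilinear H\"ormander multiplier theorem with a Lorentz--Sobolev condition}, arXiv:2005.01213.

\bibitem{Ja}
S. Janson, \emph{On interpolation of multi-linear operators}, Function Spaces and Applications, Lecture Notes in Math. \textbf{1302}, Springer, 1988, 290--302.

\bibitem{LHH}
J. Lee, Y. Heo, S. Hong, J. B. Lee, B. Park, Y. Park, and C. W. Yang, \emph{The H\"ormander multiplier theorem for $n$-linear operators}, Math. Ann. \textbf{381} (2021) 499--555.

\bibitem{MT}
A. Miyachi and N. Tomita, \emph{Minimal smoothness conditions for bilinear Fourier multipliers}, Rev. Mat. Iberoam. \textbf{29} (2013) 495--530.

\bibitem{Mu}
C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited I. First commutator and generalizations}, Rev. Mat. Iberoam. \textbf{30} (2014) 727--750.

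\bibitem{Ob}
D. M. Oberlin, \emph{Translation-invariant operators on $L^p(G)$, $0<p<1$}, Michigan Math. J. \textbf{23} (1976) 119--122.

\bibitem{Park}
B. Park, \emph{On the failure of multilinear multiplier theorem with endpoint smoothness conditions}, arXiv:1912.03873.

\bibitem{Sj}
J. Sj\"ostrand, \emph{An algebra of pseudodifferential operators}, Math. Res. Lett. \textbf{1} (1994) 185--192.

\bibitem{St}
E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. \textbf{74} (1961) 140--170.

\bibitem{Tom2}
N. Tomita, \emph{On the H\"ormander multiplier theorem and modulation spaces}, arXiv:0804.3290.

\bibitem{Tom}
N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010) 2028--2044.

\bibitem{Tr}
H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
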